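\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\dimm}{\underline{\dim}_M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the dimension bound for grids]
{A short proof of the dimension bound for badly approximable grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim, de Saxc\'e and Shapira used entropy rigidity to show that the cosets of a heavy lattice having finitely many points in a given spike form a set of less than full Hausdorff dimension. We prove their theorem, including its uniformity, by applying the pigeonhole principle to Lebesgue measure on a single torus. The orbit of the lattice need only visit some compact set with positive upper frequency. A variant of the argument removes the logarithm from a bound of Kim, Kim and Lim for badly approximable targets.
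\end{abstract}

\maketitle

\section{The main result and an application}

\subsection{Grids and spikes}
One may ask how many translates of a given lattice stay out of an unbounded region of $\R^d$. The regions considered here are swept out by a diagonal flow. Let $d\ge2$, let $c_1,\dots,c_d$ be non-zero real numbers with sum zero, and put
\[ a_t=\diag(e^{c_1t},\dots,e^{c_dt}). \]
All constants may depend on this flow. The \emph{spike} of a non-empty open set $\cO\subset\R^d$ is $S^+(\cO)=\bigcup_{t>0}a_{-t}\cO$.

Let $X=\SL_d(\R)/\SL_d(\Z)$ be the space of lattices of covolume one. A \emph{grid} over $x\in X$ is a coset $x+w$. These grids form the torus $\R^d/x$, which carries the Euclidean metric. We study its subsets
\begin{align*}
F_{S^+(\cO)}(x)&=\{y\in\R^d/x:\ y\cap S^+(\cO)\text{ is finite}\},\\
E^{\cO}_{[r,\infty)}(x)&=\{y\in\R^d/x:\ a_ty\cap\cO=\varnothing\text{ for all }t\ge r\}.
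\end{align*}
The hypothesis on $x$ concerns the measures $\delta_x^T=\frac1T\sum_{n=0}^{T-1}\delta_{a_nx}$.

\begin{defi}[Heavy lattices, \cite{LSS}]
A lattice $x$ is \emph{heavy} if a subsequence of $(\delta_x^T)_{T\ge1}$ converges weak* to a probability measure $\mu$ on $X$. Fix functions $\psi_i\in C_c(X)$ with values in $[0,1]$ such that the sets $\psi_i^{-1}(1)$ increase to $X$. For non-negative numbers $\eta_i\to0$, we write $x\in\cH(\eta_i)$ if $\mu$ can be chosen with $\mu(\psi_i)\ge1-\eta_i$ for all $i$.
\end{defi}

Our purpose is to give a short proof of \cite[Theorem~1.3]{LSS}.

\begin{thm}[Lim--de Saxc\'e--Shapira]\label{thm:LSS}
Let $\cO\subset\R^d$ be non-empty, bounded and open. Every heavy lattice $x$ satisfies $\dim_HF_{S^+(\cO)}(x)<d$. Moreover, for each sequence $\eta_i\to0$ there is $\delta=\delta(\cO,(\eta_i))>0$ such that
\[ \dim_HF_{S^+(\cO)}(x)<d-\delta\qquad\text{for all }x\in\cH(\eta_i). \]
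\end{thm}

The proof uses only the upper frequency
\[ \rho_K(x)=\limsup_{T\to\infty}\delta_x^T(K) \]
of visits to one compact set $K$. It gives the following stronger statement, which also contains the bound \cite[Theorem~4.2]{LSS} on the lower Minkowski dimension $\dimm$.

\begin{thm}[Frequent returns force a dimension drop]\label{thm:main}
Let $\cO\subset\R^d$ be non-empty and open, and let $K\subset X$ be compact. There is $\kappa=\kappa(\cO,K)>0$ such that, for all $x\in X$ and $r>0$,
\[ \dimm E^{\cO}_{[r,\infty)}(x)\le d-\kappa\rho_K(x)
\quad\text{and}\quad
\dim_HF_{S^+(\cO)}(x)\le d-\kappa\rho_K(x). \]
\end{thm}

The original proof constructs invariant measures of large relative entropy on the space of all grids. It then uses results of Einsiedler and Lindenstrauss \cite{EL} to show that a limit of these measures is invariant under translations. Kim, Kim and Lim \cite{KKL} made this method effective for lattices attached to matrices, and allowed partial escape of mass.

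Proofs without entropy are known in special cases. Bugeaud, Kim, Lim and Rams \cite{BKLR} treat approximation by multiples of one real number, using continued fractions. The closest work to ours is that of Koivusalo and Ward \cite[Theorems~2.1 and~4.7]{KW} on unweighted approximation by matrices. From a Dirichlet-type statement valid at a set of scales of positive \emph{lower} density they deduce mean porosity, and they then apply the dimension theorem of Koskela and Rohde \cite{KR}. Theorem~\ref{thm:LSS} lies outside that setting: heaviness concerns only a subsequence of times, and unequal exponents $c_j$ produce holes that are boxes of unbounded eccentricity. The proof below covers the general case and needs neither entropy nor a porosity theorem. From dimension theory it uses only the inequality $\dim_H\le\dimm$ and the countable stability of $\dim_H$.

\subsection{An application to Diophantine approximation}\label{sub:app}
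Write $d=k+\ell$, and let $\alpha\in\R^k$ and $\beta\in\R^\ell$ each have positive entries with sum one. Put $|\xi|_\alpha=\max_j|\xi_j|^{1/\alpha_j}$ and $\langle\xi\rangle_\alpha=\min_{\nu\in\Z^k}|\xi-\nu|_\alpha$, and define $|\cdot|_\beta$ likewise. For a real $k\times\ell$ matrix $A$, let
\[ \Bad^\eps(A)=\Big\{w\in\R^k:\ \liminf_{\substack{q\in\Z^\ell,\ q_\ell>0\\ |q|_\beta\to\infty}}|q|_\beta\,\langle Aq-w\rangle_\alpha\ge\eps\Big\}. \]
The restriction $q_\ell>0$ can only enlarge this set. The relevant flow has exponents $(c_j)=(\alpha,-\beta)$, and the relevant lattice is $x_A=\left(\begin{smallmatrix}I_k&A\\0&I_\ell\end{smallmatrix}\right)\Z^d$.

\begin{thm}[A codimension bound linear in $\eps$]\label{thm:app}
For every compact $K\subset X$ there is $\gamma>0$ such that, for all $A$ and all $0<\eps\le1$,
\[ \dim_H\Bad^\eps(A)\le k-\gamma\rho_K(x_A)\,\eps. \]
\end{thm}

One has $\rho_K(x_A)>0$ for some $K$ exactly when $A$ is not singular on average. For such matrices, \cite[Theorem~1.2]{KKL} bounds the codimension below by a constant times $\eps/\log(1/\eps)$. For equal weights and positive lower density, a linear bound was obtained in \cite{KW}, even for packing dimension. When $\ell=1$ and the weights are equal, it is standard that the orbit of $x_A$ equidistributes for almost every $A$. A single $K$ then has $\rho_K(x_A)\ge\frac12$ almost everywhere, and we recover \cite[Theorem~1.5]{LSS}.

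\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Let $E$ be the set of grids whose orbit avoids a small box from a given time on, and let $E_n$ be its neighbourhood at the scale corresponding to time $n$. Then $E_n$ misses a hole $H_n$, made of the grids that hit the middle of the box at time $n$. A fixed time after each visit of $x$ to $K$, boundedly many short translates of $H_n$ cover the torus. Some short translate of $E_n$ therefore has a fixed share of its measure in the hole, and hence outside $E_n$. So the measure of $E_n$ decays exponentially in the number of visits, which bounds the dimension.

Several ingredients have earlier sources. Producing inhomogeneous approximations from a bounded fundamental domain is the classical transference idea; see \cite[Chapter~V]{Cas} and \cite[\S8]{MRS}. Comparing the volumes of successive neighbourhoods is a standard way to treat porous sets; see \cite{MV} and \cite[Lemma~2.1]{Kae}. Holes at a positive proportion of scales are also behind the proofs in \cite{BKLR,KW}. From \cite{LSS} we keep the boxes adapted to the flow and the passage through $\dimm$. What shortens the argument is that the hole is one subset of the torus and all of $E_n$ is moved by one vector. No partition or covering lemma is then needed to compare scales, and the shape of the hole plays no role.

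\subsection{Plan of the paper}
Section~\ref{sec:growth} compares two neighbourhoods of $E$, and Section~\ref{sec:proof} iterates the comparison to prove Theorems~\ref{thm:main} and~\ref{thm:LSS}. Section~\ref{sec:dioph}, which those proofs do not use, establishes Theorem~\ref{thm:app}.

\section{Growth of neighbourhoods}\label{sec:growth}

Fix a non-empty compact set $K\subset X$, a point $p\in\R^d$, and a bounded open box $Q$ centred at $0$ with sides parallel to the axes. Let $V^+$ be the span of the coordinate vectors $e_j$ with $c_j>0$. Neighbourhoods will be defined using the contracting flow
\[ b_t=\diag(e^{-|c_1|t},\dots,e^{-|c_d|t}). \]
Comparing coordinates, we see that for $t\ge0$,
\begin{equation}\label{eq:ab}
b_tQ\subset a_{-t}Q,\qquad\text{and}\qquad b_t=a_{-t}\ \text{ on }V^+.
\end{equation}

\begin{lem}\label{lem:cover}
There are integers $m,L\ge1$ and a finite set $\Phi\subset V^+$, depending only on $K$ and $Q$, such that
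\begin{enumerate}
\item[(i)] $a_mz+\Phi+Q=\R^d$ for every $z\in K$;
\item[(ii)] $b_L(Q-\Phi)\subset Q$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness, every $z\in K$ equals $g\Z^d$ for some $g$ in a fixed bounded set $\Omega\subset\SL_d(\R)$. The bounded set $D=\Omega[0,1]^d$ thus satisfies $z+D=\R^d$ for all $z\in K$. The flow $a_t$ contracts the coordinates with $c_j<0$, so $a_mD\subset V^++Q$ for some $m\ge1$. Since $a_mD$ is bounded and $Q$ is a box, $a_mD\subset\Phi+Q$ for a finite set $\Phi\subset V^+$. This gives (i). Since $b_L\to0$ as $L\to\infty$, (ii) holds for large $L$.
\end{proof}

Now let $x\in X$ and $r>0$, and let $\lambda$ be the Lebesgue probability measure on $\T=\R^d/x$. For $S\subset\R^d$, denote by $[S]$ the image of $S$ in $\T$; this is the set of grids over $x$ that meet $S$. With $n$ ranging over integers, put
\begin{equation}\label{eq:sets}
\begin{gathered}
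E=E(r)=\T\smallsetminus\bigcup_{n\ge r}[a_{-n}(p+2Q)],\\
E_n=E+b_nQ,\qquad H_n=[a_{-n}(p+Q)].
\end{gathered}
\end{equation}
The sets $E_n$ are open and decrease with $n$. Call $n$ \emph{good} if $n\ge r$ and $a_{n-m}x\in K$.

\begin{prop}[Growth at a good time]\label{prop:growth}
If $n$ is good, then
\[ \lambda(E_{n-L})\ge\Big(1+\frac1{|\Phi|}\Big)\lambda(E_n). \]
\end{prop}

\begin{proof}
By \eqref{eq:ab}, the set $H_n-b_nQ$ lies in $[a_{-n}(p+2Q)]$, which misses $E$. Hence
\begin{equation}\label{eq:miss}
E_n\cap H_n=\varnothing.
\end{equation}
Lemma~\ref{lem:cover}(i) with $z=a_{n-m}x$ gives $a_nx+\Phi+p+Q=\R^d$. Applying $a_{-n}$ and using \eqref{eq:ab}, we get
\begin{equation}\label{eq:cover}
H_n+b_n\Phi=\T.
\end{equation}
So for some $u\in\Phi$, the translate $H_n+b_nu$ contains at least the proportion $1/|\Phi|$ of the measure of $E_n$. Equivalently,
\[ \lambda\big((E_n-b_nu)\cap H_n\big)\ge\lambda(E_n)/|\Phi|. \]
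The set on the left is disjoint from $E_n$ by \eqref{eq:miss}. It lies in $E_{n-L}$, because $b_n(Q-u)\subset b_{n-L}Q$ by Lemma~\ref{lem:cover}(ii). As $E_n\subset E_{n-L}$ too, the inequality follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $K\ne\varnothing$. Choose $p$ and $Q$ so that $p+2Q$ lies in $\cO$ and its closure misses the hyperplane $\{v_d=0\}$. Take $m,L,\Phi$ from Lemma~\ref{lem:cover}, and put
\[ c=\max_j|c_j|,\qquad \kappa=\frac{\log(1+1/|\Phi|)}{cL}. \]
These choices depend only on $\cO$ and $K$.

It suffices to show that $\dimm E(r)\le d-\kappa\rho_K(x)$ for all $r>0$. Indeed, $E^{\cO}_{[r,\infty)}(x)\subset E(r)$. Also, the sets $a_{-n}(p+2Q)$ with $n\ge1$ lie in $S^+(\cO)$, and a given vector belongs to only finitely many of them, as one sees from its last coordinate. Therefore
\begin{equation}\label{eq:union}
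F_{S^+(\cO)}(x)\subset\bigcup_{r=1}^\infty E(r),
\end{equation}
and so $\dim_HF_{S^+(\cO)}(x)\le\sup_r\dimm E(r)$.

Fix $r$ such that $E=E(r)$ is non-empty. The function $f(n)=-\log\lambda(E_n)$ is finite, non-negative and non-decreasing on $\Z$. Let $g(T)$ be the number of good $n\le T$. Proposition~\ref{prop:growth} and telescoping give
\[ cL\kappa\,g(T)\le\sum_{n=1}^T\big(f(n)-f(n-L)\big)\le Lf(T). \]
Since $g(T)-T\delta_x^T(K)$ is bounded in $T$, it follows that
\begin{equation}\label{eq:decay}
\limsup_{T\to\infty}\frac{f(T)}{cT}\ge\kappa\rho_K(x).
\end{equation}

Finally, $Q$ contains a ball about $0$ of some radius $\sigma$, so $b_TQ$ contains the ball of radius $\sigma_T=\sigma e^{-cT}$. The open balls of radius $\sigma_T/2$ about the points of a $\sigma_T$-separated subset of $E$ are disjoint and lie in $E_T$. For large $T$ they are embedded in $\T$, so such a subset has $O(\sigma_T^{-d}e^{-f(T)})$ points. By the definition of $\dimm$,
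\begin{equation}\label{eq:dim}
\dimm E\le d-\limsup_{T\to\infty}\frac{f(T)}{cT}.
\end{equation}
Together with \eqref{eq:decay}, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LSS}]
Choose $i_0$ with $\eta_{i_0}\le\frac12$, and let $K$ be the support of $\psi_{i_0}$. Every $x\in\cH(\eta_i)$ satisfies
\[ \rho_K(x)\ge\limsup_{T\to\infty}\delta_x^T(\psi_{i_0})\ge\tfrac12, \]
so Theorem~\ref{thm:main} gives the uniform statement with $\delta=\kappa(\cO,K)/3$. A heavy lattice with limit measure $\mu$ belongs to $\cH(\eta_i)$ for $\eta_i=1-\mu(\psi_i)\to0$, which gives the first statement.
\end{proof}

\section{Diophantine approximation}\label{sec:dioph}

\subsection{Spikes of small boxes}
The factor $L$ in the denominator of $\kappa$ grows logarithmically as $\cO$ shrinks. For the boxes that arise in Diophantine approximation we can remove it, because holes at nearby times have bounded overlap. Order the coordinates so that $c_d<0$, and put
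\[ B_t=b_t(-1,1)^d,\qquad \cO_s=\{v\in B_s:v_d>0\},\qquad h=\sum_{c_j>0}c_j. \]

\begin{prop}\label{prop:small}
For every compact $K\subset X$ there is $\gamma_0>0$ such that, for all $x\in X$ and all integers $s\ge0$,
\[ \dim_HF_{S^+(\cO_s)}(x)\le d-\gamma_0\rho_K(x)e^{-2hs}. \]
\end{prop}

\begin{proof}
Assume $\rho_K(x)>0$. Implied constants depend only on $K$ and the flow. Fix an integer $\tau\ge1$ such that $B_\tau\subset(-\frac18,\frac18)^d$ and $z+B_{-\tau}=\R^d$ for all $z\in K$. We apply Section~\ref{sec:growth} with
\[ p=\tfrac12b_se_d,\qquad Q=B_{s+\tau},\qquad m=s+2\tau,\qquad L=2s+5\tau. \]
Then $p+2Q\subset\cO_s$, and on $p+2Q$ the last coordinate varies by a factor of at most $3$. Thus a vector lies in $O(1)$ of the sets $a_t(p+2Q)$, $t\in\Z$. In particular, \eqref{eq:union} holds for $\cO_s$.

The $j$th side of $a_mB_{-\tau}$ equals that of $Q$ if $c_j<0$, and is $e^{c_j(2s+4\tau)}$ times as long if $c_j>0$. Hence $a_mB_{-\tau}\subset\Phi+Q$ for some $\Phi\subset V^+\cap B_{-s-3\tau}$ with $|\Phi|=O(e^{2hs})$. Both $b_LQ$ and $b_L\Phi$ lie in $b_\tau Q\subset\frac18Q$. So (i) and (ii) of Lemma~\ref{lem:cover} hold.

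Fix $r$ with $E(r)\ne\varnothing$, and use the notation \eqref{eq:sets}. For good $n$, put $G_n=H_n\cap E_{n-L-\tau}$. We have
\[ E_{n-L}-b_n\Phi\subset E+b_{n-L}(2Q)\subset E_{n-L-\tau}. \]
Applying \eqref{eq:cover} and the pigeonhole principle to $E_{n-L}$ therefore gives
\begin{equation}\label{eq:G}
\lambda(E_{n-L})\le|\Phi|\,\lambda(G_n).
\end{equation}

\smallskip
\noindent\textbf{Claim.} \emph{Each grid $y$ lies in $O(1)$ of the sets $G_n$.}

If $y\in G_n\cap G_N$ with $n\le N$ both good, then $N-n<L+\tau$, since otherwise $y\in H_n\cap E_n$, contrary to \eqref{eq:miss}. So we may let $N$ be the largest good index with $y\in G_N$. For each good $n$ with $y\in G_n$, the integer $t=N-m-n$ satisfies $|t|\le s+4\tau$, and the grid $a_{N-m}y$ meets
\[ a_t(p+Q)\subset a_tB_s\subset B_{-4\tau}. \]
This grid is a coset of a lattice in $K$, so it has $O(1)$ points in $B_{-4\tau}$. Each point accounts for $O(1)$ values of $t$, and the claim follows.

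\smallskip
Let $n_1$ be the least good integer and $n_{i+1}$ the least good integer that is at least $n_i+\tau$. Put $\Sigma_i=\sum_{j\ge i}\lambda(E_{n_j-L})$. By \eqref{eq:G} and the claim, there is $R\ge1$ with $R=O(e^{2hs})$ such that $\Sigma_i\le R\lambda(E_{n_i-L-\tau})$ for all $i$. In particular $\Sigma_i$ is finite, and
\[ \Sigma_{i+1}\le R\lambda(E_{n_i-L})=R(\Sigma_i-\Sigma_{i+1}). \]
Thus $\lambda(E_T)\le\Sigma_i\le(1+1/R)^{1-i}\Sigma_1$ whenever $n_i\le T$. At least $g(T)/\tau$ of the $n_i$ are at most $T$, so
\[ \limsup_{T\to\infty}\frac{f(T)}{T}\ge\frac{\rho_K(x)}{\tau}\log\Big(1+\frac1R\Big)\ge\frac{\rho_K(x)}{2\tau R}, \]
with $f$ and $g$ as in Section~\ref{sec:proof}. We conclude by \eqref{eq:dim} and \eqref{eq:union}.
\end{proof}

\subsection{Badly approximable targets}
The passage from grids to targets follows \cite[\S5]{LSS}.

\begin{proof}[Proof of Theorem~\ref{thm:app}]
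The flow of \S\ref{sub:app} has $h=1$. Choose an integer $s\ge0$ with $e^{-2}\eps\le e^{-2s}<\eps$. A point $(\xi,\zeta)\in\R^k\times\R^\ell$ of $a_{-t}\cO_s$ has $|\xi|_\alpha<e^{-s-t}$ and $|\zeta|_\beta<e^{t-s}$. So on $S^+(\cO_s)$ we have
\[ |\xi|_\alpha<1,\qquad \zeta_\ell>0,\qquad |\xi|_\alpha|\zeta|_\beta<e^{-2s}. \]
Let $w\in\Bad^\eps(A)$ and $\theta\in[0,1]^\ell$. The grid $x_A-(w,\theta)$ consists of the points $(Aq-w+\nu,\,q-\theta)$ with $(\nu,q)\in\Z^k\times\Z^\ell$, and each $q$ contributes finitely many points to the spike. If the grid met the spike in an infinite set, there would be infinitely many $q$ with $q_\ell>0$ and
\[ |q-\theta|_\beta\,\langle Aq-w\rangle_\alpha<e^{-2s}. \]
This is impossible, because $e^{-2s}<\eps$ and $|q-\theta|_\beta/|q|_\beta\to1$ as $|q|_\beta\to\infty$.

The local isometry $(w,\theta)\mapsto x_A-(w,\theta)$ therefore maps $\Bad^\eps(A)\times[0,1]^\ell$ into $F_{S^+(\cO_s)}(x_A)$. Taking the product with $[0,1]^\ell$ raises Hausdorff dimension by exactly $\ell$ \cite[\S7.1]{Fal}. Proposition~\ref{prop:small} now gives the theorem with $\gamma=e^{-2}\gamma_0$.
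\end{proof}

\end{document}
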